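\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Ca}[theorem]{Corollary}
\newtheorem{Th}[theorem]{Theorem}
\newtheorem{Lm}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\dist}{\operatorname{dist}}

\title{Semialgebraic extensions in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks

\begin{abstract}
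Let $p\in(1,\infty)$ and $mp>n$. Suppose that a semialgebraic function on a compact set $S\subset\R^n$ extends to a function in $W^m_p(\R^n)$. We prove that the extension can always be chosen semialgebraic if and only if none of the numbers $p,2p,\dots,mp$ is an integer smaller than $n$. For linear systems with semialgebraic coefficients we obtain the same criterion for every $p\in(1,\infty)$. This answers the Sobolev versions of questions of Bierstone--Milman and Fefferman--Koll\'ar. The results also hold for globally subanalytic data.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $S\subset\R^n$ be a compact semialgebraic set and let $f:S\to\R$ be a semialgebraic function. Bierstone and Milman asked whether $f$ has a semialgebraic $C^m$-extension as soon as it has some $C^m$-extension (see \cite{Z,BCM}). Fefferman and Koll\'ar \cite{FK} asked the corresponding question for linear systems
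\begin{equation}\label{eq.system}
A(x)F(x)=f(x),\quad x\in S,
\end{equation}
where the matrix $A$ and the vector $f$ are semialgebraic and $F:\R^n\to\R^D$ is unknown. The extension problem is the case $D=1$, $A=1$.

Positive answers were given for continuous solutions and $C^1$-extensions in \cite{FK,AT}, for $n=2$ in \cite{FL2}, and with a loss of derivatives in \cite{BCM}. Equations on curves are treated in \cite{BC}. The case of a prescribed full jet was settled in \cite{KP,PR2}. Parusi\'nski and Rainer \cite{PR} obtained semialgebraic $C^{1,\omega}$-extensions and H\"older solutions of \eqref{eq.system}. In particular, they covered extensions in $W^2_\infty$ and systems in $W^1_\infty$.

Here we consider both questions for the spaces $W^m_p(\R^n)$ with $p\in(1,\infty)$, where we know of no earlier result. The known Sobolev extension operators \cite{JW,Sh,FIL,T2} use integrals and infinite sums, so they do not preserve semialgebraicity. Moreover, $S$ consists of pieces of different dimensions, and the number of derivatives that have a trace on a piece depends on its dimension.

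The answer turns out to depend on the arithmetic of $p$. Given $m$ and $n$, we call $p$ \textit{exceptional} if
\begin{equation}\label{eq.exceptional}
\{p,2p,\dots,mp\}\cap\{1,\dots,n-1\}\neq\emptyset.
\end{equation}
There are finitely many exceptional exponents. There are none if $n\le2$, and none above $n-1$. We understand \eqref{eq.system} quasi everywhere with respect to the capacity of $W^m_p(\R^n)$. For $mp>n$ this means at every point of $S$.

Our results fall into \textit{two parts}. In the \textit{first part} $p$ is not exceptional. We prove that every semialgebraic system \eqref{eq.system} solvable in $W^m_p$ has a semialgebraic solution in $W^m_p$ (Corollary \ref{Ca.positive}). In the \textit{second part} we show that this fails for every exceptional $p$. If $mp>n-1$, it fails already for the extension problem (Corollary \ref{Ca.criterion}). For example, near the origin of $\R^3$,
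$$
\text{the function } x_1|x_2| \text{ on the surface } x_3=x_1^2|x_2|
$$
has a $W^2_2$-extension, but no semialgebraic one.

Our setting is close to that of Tyulenev's description \cite{T1} of the traces of $W^1_p$ on finite unions of Ahlfors--David regular sets. There, at scale $t$, a piece of codimension $\theta$ receives a weight proportional to $t^\theta$, which makes all pieces comparable. The trace norm then splits into norms on the pieces and gluing integrals for pairs of pieces. Similar weights appear here, and we use gluing integrals to \textit{remove} the pieces one at a time. A piece of top dimension is replaced by gluing conditions on the other pieces and on some new pieces of lower dimension. The main task is to keep these conditions semialgebraic. Borrowed ideas are credited where they appear.

\section{Necessary background and auxiliary results}

\subsection{The assumptions}
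We fix $n,m,D\in\N$, $p\in(1,\infty)$ and a \textit{polynomially bounded o-minimal expansion of the real field}. The word \textit{definable} refers to this structure, with parameters allowed. Examples are the semialgebraic sets, the globally subanalytic sets, and the expansion $\R^{\R}_{\rm an}$ of the latter by all functions $t\mapsto t^a$, $t>0$ \cite{Mi}.

We freely use $C^r$-cell decomposition, uniform finiteness and definable choice \cite{DM}. A set is called \textit{small} if it is closed and definable and has empty interior. A definable function on an open set is of class $C^r$ outside a small set. A definable null set lies in a small set.

By $B(x,\rho)$ we denote an open Euclidean ball, and by $Q(x,\rho)$ the open cube with center $x$ and side $2\rho$. For $Q=Q(x,\rho)$ we put $2Q:=Q(x,2\rho)$. The Hardy--Littlewood maximal function of $g$ is $g^*$. Constants may depend on all data fixed in a statement, but not on variable points, scales or polynomials. By $\chi:\R\to[0,1]$ we denote a semialgebraic function of sufficiently high finite smoothness, equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $(-1,1)$.

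\begin{Def}
A \textit{graph} of dimension $d$ and codimension $\theta=n-d$ is a set which, in some orthonormal coordinates $y=(v,w)\in\R^d\times\R^\theta$, has the form
$$
\Gamma=\{\gamma(u):u\in\R^d\},\quad\gamma(u)=(u,\varphi(u)),
$$
where $\varphi$ is definable and Lipschitz. We put $\pi(v,w):=\gamma(v)$. A \textit{piece} is a relatively open definable subset of a graph.
\end{Def}

Single points and $\R^n$ are graphs. We need two known facts.
\begin{itemize}
\item[(\textbf{O}1)] Every definable set is a finite union of pieces \cite{Pa,KP}. (The Lipschitz maps in these references extend definably to $\R^d$ by McShane's formula.)
\item[(\textbf{O}2)] Let $\psi(a,s)$ be a definable function of $a\in\R^N$ and $s>0$. There is a finite set $\mathcal R\subset\R$ such that, for each $a$, either $\psi(a,s)=0$ for all large $s$, or $s^{-b}\psi(a,s)$ has a finite nonzero limit as $s\to\infty$ for some $b\in\mathcal R$ \cite{Mi,DM}.
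\end{itemize}

\subsection{Inverse inequalities and good scales}
Estimates of the following kind are known in the theory of Lipschitz stratifications \cite{NV,HY}. We include a short proof.

\begin{Lm}\label{Lm.log}
Let $h$ be a definable function on an open set $\Omega\subset\R^N$ and let $r\in\N$. There is a nonempty small set $\Sigma\supset\partial\Omega$ such that $h\in C^r(\Omega\setminus\Sigma)$ and
$$
|\partial^\kappa h|\le C|h|\dist(\cdot,\Sigma)^{-|\kappa|}\quad\text{on }\Omega\setminus\Sigma,\quad|\kappa|\le r.
$$
\end{Lm}

\begin{proof}
By iteration, it is enough to treat one first-order derivative. Write $h=h(a,w)$ with $w\in\R$, denote $\partial_w$ by a prime, and put $\phi:=h/h'$.

Given $\varepsilon,s>0$, consider the segments $\{a\}\times[w_0,w_0+s|\phi(a,w_0)|]$ on which $h$ is $C^2$, $hh'\ne0$ and $|\phi'|\le\varepsilon$. Integrating $1/|\phi|$ shows that $\max|h|/\min|h|\ge(1+\varepsilon s)^{1/\varepsilon}$ on each of them. Let $\psi(\varepsilon,s)$ be the infimum of these ratios, or $0$ if there is no such segment. Choose $1/\varepsilon$ larger than all the exponents given by (\textbf{O}2). Then there is $s$ for which no such segment exists.

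Choose $\Sigma$ so that, on each component of $\Omega\setminus\Sigma$, the function $h$ is $C^2$ and $h$, $h'$, $|\phi'|-\varepsilon$ have constant signs. Components where $hh'=0$ need no attention. If $|\phi'|\le\varepsilon$, then $s|\phi|\ge\dist(\cdot,\Sigma)$. If $|\phi'|>\varepsilon$, then $|\phi|\ge\varepsilon\dist(\cdot,\Sigma)$, because $\phi$ has no zeros.
\end{proof}

\begin{Lm}\label{Lm.inverse}
Let $V$ be a finite-dimensional space of definable functions on an open set $\Omega\subset\R^N$ and let $r\in\N$. There is a small set $\Sigma\supset\partial\Omega$ with the following property. If $Q=Q(\zeta,\rho)$, $2Q\subset\Omega\setminus\Sigma$ and $h\in V$, then
\begin{equation}\label{eq.inverse}
\max_{|\kappa|\le r}\rho^{|\kappa|}\sup_Q|\partial^\kappa h|\le C\sup_\phi\Bigl|\fint_Qh\phi\Bigr|\le C\sup_Q|h|,
\end{equation}
where $\phi$ runs over all functions in $C_c^\infty(Q)$ with $|\partial^\kappa\phi|\le\rho^{-|\kappa|}$ for $|\kappa|\le r$.
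\end{Lm}

\begin{proof}
We use the classical factorization of an ordinary differential operator with a given kernel. Let $h_1,\dots,h_L$ be a basis of $V$ and fix $i\le N$. Starting from $\mathcal L_0:=\operatorname{Id}$, define outside a small set
$$
a_l:=\frac{\partial_i\mathcal L_{l-1}h_l}{\mathcal L_{l-1}h_l},\qquad\mathcal L_l:=(\partial_i-a_l)\mathcal L_{l-1},
$$
where $a_l:=0$ if the denominator vanishes. Then $\mathcal L_L$ annihilates $V$ outside a small set. Apply Lemma \ref{Lm.log} to $\mathcal L_{l-1}h_l$ and to $a_l$, for all $i$ and $l$. We get $\Sigma$ such that $|\partial^\kappa a_l|\le C\dist(\cdot,\Sigma)^{-1-|\kappa|}$ up to any prescribed order.

Rescale $Q$ to $Q(0,1)$. Every $h\in V$ then satisfies equations
$$
\partial_i^Lh=\sum_{l<L}b_{il}\partial_i^lh,\quad i=1,\dots,N,
$$
whose coefficients are bounded in $C^{r+NL}(Q)$. Put $\mathbf h:=(\partial^\mu h)_{\max\mu_i<L}$. Induction on $|\kappa|$ gives $|\partial^\kappa h|\le C|\mathbf h|$ for $|\kappa|\le r+NL$. In particular $|\nabla\mathbf h|\le C|\mathbf h|$. By Gronwall's inequality, all these derivatives are bounded on $Q$ by $C|\mathbf h(0)|$.

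For a mollifier $\phi_\varepsilon$ we therefore have $|\mathbf h(0)|\le|\mathbf h*\phi_\varepsilon(0)|+C\varepsilon|\mathbf h(0)|$. Fix $\varepsilon$ with $C\varepsilon<1/2$ and move the derivatives onto $\phi_\varepsilon$. This gives \eqref{eq.inverse}.
\end{proof}

We will apply Lemma \ref{Lm.inverse} to functions of a point and a scale. The next lemma finds scales that avoid $\Sigma$.

\begin{Lm}\label{Lm.scale}
Let $\Sigma\subset\R^d\times\R$ be small. There are $\eta\in(0,1/16)$ and a small set $Y\subset\R^d$ such that, whenever $Q(u,4\delta)\cap Y=\emptyset$, some $t\in[\delta/2,\delta]$ satisfies $Q((u,t),4\eta\delta)\cap\Sigma=\emptyset$.
\end{Lm}

\begin{proof}
Choose $Y$ so that, over each component of $\R^d\setminus Y$, the set $\Sigma$ is a union of at most $L$ hypersurfaces $t=h(u)$, where $h$ is $C^1$ and the functions $h$, $|\partial_ih|-1$ have constant signs. Put $\eta:=(32(L+1)(d+1))^{-1}$.

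Hypersurfaces with $h\le0$ miss the required cube. If $h>0$ and $|\partial_ih|>1$ for some $i$, then moving along the $i$th axis shows that $h>2\delta$ on $Q(u,2\delta)$. These hypersurfaces also miss the cube. The remaining functions satisfy $|h-h(u)|\le4d\eta\delta$ on $Q(u,4\eta\delta)$. Since $8L(d+1)\eta<1/2$, there is $t\in[\delta/2,\delta]$ with $|t-h(u)|>4(d+1)\eta\delta$ for all of them.
\end{proof}

\subsection{Finite partitions of unity}
The following substitute for a Whitney partition of unity is close to the constructions in \cite{KP,KPV}.

\begin{Lm}\label{Lm.partition}
Let $\delta:\R^d\to[0,\infty)$ be definable and $1$-Lipschitz, and let $U:=\{\delta>0\}$. Let $\lambda:U\to\R^L$ be definable and let $\eta\in(0,1/2)$. There are finitely many definable open sets $V_l\subset U$ and definable $C^m$-maps $\psi_l:U\to[0,\infty)$, $\lambda_l:V_l\to\R^L$ such that $\sum_l\psi_l=1$ and:
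\begin{itemize}
\item[(1)] the closure of $\{\psi_l\ne0\}$ in $U$ lies in $V_l$, and $|\partial^\nu\psi_l|\le C\delta^{-|\nu|}$ for $|\nu|\le m$;
\item[(2)] if $u\in V_l$ and $B:=B(u,\eta\delta(u))$, then $\lambda_l(u)\in\lambda(B)$ and
$$
\|\partial^\nu\lambda_l(u)\|\le C\delta(u)^{-|\nu|}\sup_{u',u''\in B}\|\lambda(u')-\lambda(u'')\|,\quad1\le|\nu|\le m,
$$
for every seminorm $\|\cdot\|$ on $\R^L$, with $C$ independent of the seminorm.
\end{itemize}
\end{Lm}

\begin{proof}
We show that for each definable $E\subset U$ there are finitely many triples satisfying (1), (2) and $\sum\psi_l\ge1$ on $E$. It then suffices to take $E=U$ and divide by the sum.

We use induction on $\dim E$, starting from $E=\emptyset$. By (\textbf{O}1) we may assume that $E=\gamma(W)$ is a piece, where $W\subset\R^k$ is open and $\gamma(a)=(a,\varphi(a))$. Put $\widetilde\delta:=\delta\circ\gamma$. Apply Lemma \ref{Lm.inverse} on $W$ to the span of $1$ and the components of $\gamma$, $\widetilde\delta$, $\lambda\circ\gamma$. Let $Y\supset\partial W$ be the resulting small set, with $Y=\emptyset$ if $k=0$. Let $\Phi$ be the sum of the functions $\psi_l$ provided by the induction hypothesis for $\gamma(Y)\cap U$.

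Put $W':=\{a\in W\setminus Y:\Phi(\gamma(a))<3/4\}$. Since $|\nabla\Phi|\le C/\delta$ and $\Phi\ge1$ on $\gamma(Y)\cap U$, we have $\dist(a,Y)\ge c\widetilde\delta(a)$ on $W'$. Define
$$
V:=\{(a,b):a\in W',\ |b-\varphi(a)|<\eta\widetilde\delta(a)/4\},\qquad\widehat\lambda(a,b):=\lambda(\gamma(a)),
$$
$$
\psi(a,b):=\chi\bigl(2\Phi(\gamma(a))\bigr)\,\chi\bigl(8|b-\varphi(a)|/(\eta\widetilde\delta(a))\bigr)\ \text{ on }V,\qquad\psi:=0\ \text{ on }U\setminus V.
$$
On $V$ we have $\delta\approx\widetilde\delta(a)$. Together with the lower bound for $\dist(a,Y)$, this shows that the closure of $\{\psi\neq0\}$ in $U$ lies in $V$.

Now use \eqref{eq.inverse} on $Q(a,c'\widetilde\delta(a))$ with a small $c'$, after subtracting the values at $a$. It gives $|\partial^\nu\gamma|+|\partial^\nu\widetilde\delta|\le C\widetilde\delta^{1-|\nu|}$ for $1\le|\nu|\le m$, and (1) follows. Applied to linear functionals of $\lambda\circ\gamma$, it gives (2) for $\widehat\lambda$. Finally, $\psi+4\Phi\ge1$ on $E$.
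\end{proof}

\subsection{A definable substitute for the integral}
Integration with respect to some of the variables produces logarithms and destroys definability. For subanalytic functions this is described precisely in \cite{CLR,CM}. We replace the integral by an iterated weak-$L_1$ quasinorm.

Let $h(a,w)\in[0,\infty]$ be definable, with $w$ in a bounded interval. The function $\psi(a,s):=s|\{w:h(a,w)>s\}|$ is definable by uniform finiteness. By (\textbf{O}2), $h(a,\cdot)$ is integrable if and only if $\psi(a,s)\to0$ as $s\to\infty$. Hence the function
$$
\cI h(a):=\begin{cases}\sup_{s>0}\psi(a,s)&\text{if }h(a,\cdot)\text{ is integrable},\\ \infty&\text{otherwise}\end{cases}
$$
is definable. If $w$ ranges over a cube in $\R^k$, we define $\cI h$ by applying this operation to $w_k,\dots,w_1$ in turn.

\begin{Lm}\label{Lm.integral}
The operation $\cI$ has the following properties.
\begin{itemize}
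\item[(1)] It is monotone and positively homogeneous, and it agrees with the integral on constants. Moreover, $\cI h\le\int h\,dw$ and $\cI(h_1+h_2)\le2^k(\cI h_1+\cI h_2)$.
\item[(2)] If $h(a,\cdot)$ is integrable and $h(a,w)\le|w-w_0|^{-k}$, then $\cI h(a)\le2^k$.
\item[(3)] If $a$ ranges over a cube and $\int\cI h(a)\,da<\infty$, then $h\in L_{1+\varepsilon}$ for some $\varepsilon>0$.
\end{itemize}
In particular, $\cI h(a)<\infty$ if and only if $h(a,\cdot)$ is integrable, and an integrable definable function on a bounded set belongs to some $L_{1+\varepsilon}$.
\end{Lm}

\begin{proof}
Assertion (1) follows from the corresponding properties of the weak-$L_1$ quasinorm. Assertion (2) follows from Fubini's theorem and the inequality $|w|^{-k}\le\prod|w_i|^{-1}$.

For (3), first let $k=1$ and let $H(a,w)\in[1,\infty)$ be definable. We claim that there is a definable $H'(a)\in[1,\infty)$ such that, for all sufficiently small $\varepsilon>0$,
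\begin{equation}\label{eq.onevariable}
\int hH^\varepsilon\,dw\le C_\varepsilon\,\cI h(a)\,H'(a)^{2\varepsilon}.
\end{equation}
We may assume that $I:=\cI h(a)\in(0,\infty)$. By (\textbf{O}2) there are a rational $b\in(0,1)$ and a definable $s_0(a)\ge1$ such that $|\{h>s\}|\le s^{-1-2b}$ and $|\{H>s\}|\le s^{-2b}$ for $s\ge s_0$. Thus $\int(h^{1+b}+H^b)\,dw\le Cs_0^2$. With $\varepsilon_0:=b^2/4$, Young's inequality gives $\int h(h+H)^{2\varepsilon_0}dw\le Cs_0^2$.

Put $H':=2+I^{-1}+(s_0^2/I)^{1/\varepsilon_0}$ and let $\varepsilon\le\varepsilon_0$. The set $\{h+H>H'\}$ contributes at most $CI$ to \eqref{eq.onevariable}. Its complement contributes at most
$$
(H')^\varepsilon\int_0^{H'}\min\{C,I/s\}\,ds\le CI(H')^\varepsilon\log H'.
$$
This proves the claim.

Under the assumption of (3), applying $\cI$ in all the variables $(a,w)$ gives a finite number. Iterating \eqref{eq.onevariable}, we see that for each definable $H$ the function $hH^\varepsilon$ is integrable for some $\varepsilon>0$. Take first $H=1$, and then $H=1+h$ on the set where $h$ is finite.
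\end{proof}

\section{Traces on graphs}

In this section $p$ is \textit{not exceptional}. We write $W^m_p:=W^m_p(\R^n,\R^D)$. Let $\cP_j$ be the space of $\R^D$-valued polynomials of degree at most $j$, with $\cP_j=\{0\}$ for $j<0$. By $\T^j_xF$ we denote the Taylor polynomial of $F$ of degree $j$ at $x$. For $F\in W^m_p$ the polynomial $\T_yF:=\T^{m-1}_yF$ is defined for a.e. $y$. We put
$$
\|P\|_{x,t}:=\Bigl(\sum_{|\alpha|<m}t^{2(|\alpha|-m)}|\partial^\alpha P(x)|^2\Bigr)^{1/2},\quad P\in\cP_{m-1}.
$$
This norm changes by a bounded factor if we rotate the coordinates, move $x$ by $O(t)$, or replace $t$ by a comparable number. Furthermore,
\begin{equation}\label{eq.monotone}
\|P\|_{x,T}\le(t/T)^{m-j}\|P\|_{x,t},\quad P\in\cP_j,\quad t\le T.
\end{equation}

We call a graph \textit{critical} if it is a point and $m-n/p$ is a nonnegative integer. Its \textit{order} is then $j:=m-n/p$. The order of a noncritical graph of codimension $\theta$ is the largest integer $j<m-\theta/p$. For a noncritical graph we have $\theta\notin\{p,\dots,mp\}$. Hence
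\begin{equation}\label{eq.order}
(m-j-1)p<\theta<(m-j)p\quad\text{if }\theta\ge1\text{ and }j\ge0.
\end{equation}

\begin{Prop}\label{Prop.trace}
Let $\Gamma$ be a noncritical graph of order $j$. The map $F\mapsto(\T^j_xF)_{x\in\Gamma}$ extends from $C_c^\infty$ to a continuous map $F\mapsto(\J_xF)_{x\in\Gamma}$ from $W^m_p$ to $L_p^{loc}(\Gamma,\cP_j)$. For each $F\in W^m_p$ there is $g\in L_p(\R^n)$ such that, for $y\neq y'$ outside a null set,
\begin{align}
\|\T_yF-\T_{y'}F\|_{y,|y-y'|}&\le g(y)+g(y'),\label{eq.pointwise}\\
\|\T_yF-\J_{\pi(y)}F\|_{y,t}&\le g(y),\quad t>|y-\pi(y)|.\label{eq.Hardy}
\end{align}
If $F$ is definable, then $x\mapsto\J_xF$ agrees a.e. with a definable map.
\end{Prop}

\begin{proof}
Inequality \eqref{eq.pointwise} holds with $g=C|\nabla^mF|^*$ by \cite{BH}. If $\theta=0$, nothing else needs proof.

Let $\theta\ge1$ and $|\alpha|<m$, and put $l:=m-|\alpha|$. For a.e. $u$ the function $h:=\partial^\alpha F(u,\cdot)$ belongs to $W^l_p(\R^\theta)$. If $|\alpha|\le j$, this space embeds into the bounded continuous functions, which gives the trace. Since $\theta\notin\{p,\dots,lp\}$, the classical Hardy inequality gives
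$$
\int_{\R^\theta}\frac{|h(w)-\T^{j-|\alpha|}_{\varphi(u)}h(w)|^p}{|w-\varphi(u)|^{lp}}\,dw\le C\int_{\R^\theta}|\nabla^lh|^p\,dw.
$$
The Taylor polynomial here is $(\partial^\alpha\J_{\gamma(u)}F)(u,\cdot)$. Integration in $u$ proves \eqref{eq.Hardy}.

If $F$ is definable, it is $C^m$ outside a small set. For a.e. $x\in\Gamma$, the coefficients of $\J_xF$ are the limits at $x$ of the derivatives of $F$ along the part of $\pi^{-1}(x)$ outside this set. These limits are definable.
\end{proof}

At a critical point the derivatives of order $j$ have no trace. However, there is a polynomial that plays the role of the trace in all definable conditions.

\begin{Prop}\label{Prop.critical}
Let $\{z\}$ be a critical graph of order $j$. To each $F\in W^m_p$ one can assign $g\in L_p(\R^n)$ and polynomials $\J_zF,P_t\in\cP_j$, with $P_t$ continuous in $t>0$, so that the following holds.
\begin{itemize}
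\item[(1)] $\|\T_yF-P_t\|_{y,t}\le Cg(y)$ for a.e. $y$ and all $t\approx|y-z|$.
\item[(2)] Let $K_t$, $0<t<t_0$, be a definable family of seminorms on $\R\times\cP_j$ such that $K_t(0,R)\le Ct^{n/p}\|R\|_{z,t}$. If $K_t(1,P_t)\in L_p(dt/t)$ near $0$, then $K_t(1,\J_zF)\in L_p(dt/t)$ near $0$.
\item[(3)] If $j\ge1$, then $(\J_zF)(z)=F(z)$. If $F\in W^m_q$ for some $q>p$, then $\J_zF=\T^j_zF$.
\end{itemize}
\end{Prop}

\begin{proof}
\textit{Step 1.} Let $z=0$. Define $P_t$ by $\int_{B(0,t)}\partial^\alpha(F-P_t)=0$ for $|\alpha|\le j$. By Hardy's inequality,
$$
g_0(y):=\sum_{j<|\alpha|\le m}|y|^{|\alpha|-m}|\partial^\alpha F(y)|\in L_p(\R^n).
$$
On $B(0,Ct)$ we have $|\nabla^{j+1}F|\le Ct^{m-j-1}g_0$. The pointwise Poincar\'e inequality \cite{BH} therefore gives $|\partial^\alpha(F-P_t)(y)|\le Ct^{m-|\alpha|}g_0^*(y)$ for $|\alpha|\le j$ and $|y|\le Ct$. This proves (1) with $g:=g_0^*$.

\textit{Step 2.} Put $a(t):=\sup_{t/2\le t'\le t}t^{n/p}\|P_t-P_{t'}\|_{0,t}$. By (1), $a(t)^p\le C\int_{t/2<|y|<t}g^p$. Thus $a$ is bounded and lies in $L_p(dt/t)$. Write $P_t=P_t^-+c_t$, where $P_t^-\in\cP_{j-1}$ and $c_t$ is homogeneous of degree $j$. Since $n/p=m-j$, summation over dyadic scales gives $|c_t|\le C\log(2/t)$ for $t\le1$. It also shows that $P_t^-$ has a limit $P^-$ as $t\to0$, and that
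\begin{equation}\label{eq.lower}
t^{n/p}\|P_t^--P^-\|_{0,t}\le C\sum_{i\ge0}2^{-i}a(2^{-i}t)\in L_p(dt/t).
\end{equation}

Consider the nonempty affine spaces $W$ of homogeneous polynomials of degree $j$ such that $\dist(c_t,W)\in L_p(dt/t)$ near $0$. Disjoint affine spaces are at a positive distance, so any two of these spaces meet. Their intersection has the same property. Hence there is a least such space $W_0$. Let $c$ be its element of least norm, and put $\J_0F:=P^-+c$.

The first claim in (3) follows from the continuity of $F$. If $F\in W^m_q$, its derivatives of order $j$ are H\"older continuous. Then $c_t$ converges at a power rate, $W_0$ is a point, and the second claim follows.

\textit{Step 3.} To prove (2), put $\kappa_t(s,c'):=K_t(s,sP^-+c')$ for $c'$ homogeneous of degree $j$. Then $\kappa_t(0,c')\le C|c'|$, and $\kappa_t(1,c_t)\in L_p(dt/t)$ near $0$ by \eqref{eq.lower}. Thus $\kappa_t(1,0)\le C\log(2/t)$ along a sequence $t\to0$. By (\textbf{O}2), $\kappa_t(1,0)$ is bounded near $0$.

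The seminorms $\kappa_t$ are therefore uniformly bounded. Being definable, they converge to a seminorm $\kappa_0$, uniformly on the unit sphere and at a power rate. It follows that $\kappa_0(1,c_t)\in L_p(dt/t)$ near $0$. So $W:=\{c':\kappa_0(1,c')=0\}$ is nonempty, $\dist(\cdot,W)\approx\kappa_0(1,\cdot)$, and $W\supset W_0$. Consequently $K_t(1,\J_0F)=\kappa_t(1,c)$ tends to $0$ at a power rate.
\end{proof}

From now on we take the precise representative of $F\in W^m_p$. It is defined quasi everywhere (q.e.) with respect to the Bessel capacity $C_{m,p}$. Recall from \cite[Chapters 5 and 6]{AH} that a graph of codimension $\theta\ge mp$ has zero capacity. On a graph with $\theta<mp$, sets of zero capacity are $\cH^{n-\theta}$-null, and $F(x)=(\J_xF)(x)$ almost everywhere.

\begin{Prop}\label{Prop.qe}
Let $M$ be a piece of codimension $\theta<mp$, let $A$ and $f$ be continuous on $M$, and let $F\in W^m_p$. Then $AF=f$ q.e. on $M$ if and only if $AF=f$ holds $\cH^{n-\theta}$-a.e. on $M$.
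\end{Prop}

\begin{proof}
It is enough to show that, for q.e. $x\in M$, the mean of $|F-F(x)|$ over $M\cap B(x,\rho)$ tends to $0$ as $\rho\to0$. This is clear if $mp>n$. Otherwise write $F=G_m*g$, where $G_m$ is the Bessel kernel and $g\in L_p$. For q.e. $x$ we have $(G_m*|g|)(x)<\infty$ and $\rho^{mp-n}\int_{B(x,\rho)}|g|^p\to0$, since the latter fails only on an $\cH^{n-mp}$-null set.

Fix such an $x$ and let $g_\rho$ be the restriction of $g$ to $B(x,2\rho)$. By dominated convergence, $\sup_{B(x,\rho)}|G_m*(g-g_\rho)-F(x)|\to0$. Next, $G_m(y)\le C|y|^{m-n}$. Since $\theta<mp$, the function $y\mapsto\fint_{M\cap B(x,\rho)}|y-z|^{m-n}d\cH^{n-\theta}(z)$ has norm at most $C\rho^{m-n/p}$ in $L_{p'}(B(x,2\rho))$. By H\"older's inequality, the mean of $|G_m*g_\rho|$ is at most $C\rho^{m-n/p}\|g_\rho\|_{L_p}$, which tends to $0$.
\end{proof}

\section{Main results}

\subsection{Nonexceptional case}
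In this subsection $p$ is not exceptional. Until Corollary \ref{Ca.positive} we also assume that \textit{the function $t\mapsto t^p$ is definable}. We first introduce a class of problems that is stable under the removal of a graph.

\begin{Def}
Let $\Gamma$ be a graph of codimension $\theta$ and order $j$. A \textit{constraint} on $\Gamma$ is a definable family of functions $N_x:\R\times\cP_j\to[0,\infty]$, $x\in\Gamma$, which vanish for $x$ outside a bounded set and satisfy the following conditions.
\begin{itemize}
\item[(\textbf{N}1)] $N_x(a\xi)=|a|N_x(\xi)$, where $0\cdot\infty=0$, and $N_x(\xi+\xi')\le C(N_x(\xi)+N_x(\xi'))$.
\item[(\textbf{N}2)] If $\Gamma$ is not a point, then for all $T>0$, all $P\in\cP_j$ and all affine $X:\R^n\to\R$ with $X(x)=0$, $|\nabla X|\le1$,
$$
N_x(0,\T^j_x(XP))\le CT\bigl(N_x(0,P)+T^{\theta/p}\|P\|_{x,T}\bigr).
$$
\end{itemize}
A \textit{problem} is a finite family of graphs with constraints. A \textit{solution} is a function $F\in W^m_p$ such that $N_x(1,\J_xF)\in L_p(\Gamma,\cH^{n-\theta})$ for each graph of the family.
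\end{Def}

Condition (\textbf{N}2) is a form of Fefferman's Whitney convexity \cite{F}, with a weight $T^\theta$ like that of \cite{T1}. The sum of two constraints on the same graph is a constraint.

We begin with a single graph $\Gamma$ of dimension $d\ge1$ and order $j\ge0$, and a constraint $N$ on it that has a solution $F_0$. We write $N_u:=N_{\gamma(u)}$ and fix an open cube $U\subset\R^d$ outside which $N_u=0$.

The set of $u$ with $N_u(1,\cdot)\equiv\infty$ is definable and null, and we put $N_u:=0$ there. By (\textbf{N}1) and Carath\'eodory's theorem, $N_u$ is uniformly equivalent to its convex envelope. By John's theorem and definable choice, we may thus assume that $N_u=|L_u(\cdot)|$ on the subspace $\{N_u<\infty\}$, for a definable family of linear maps $L_u$. For $\zeta=(u,t)$, $P\in\cP_j$ and $\xi=(s,R)\in\R\times\cP_j$ we put
$$
|P|_{u,t}:=t^{\theta/p}\|P\|_{\gamma(u),t},\qquad\cE_\zeta(P,\xi):=\bigl(N_u(s,P)^2+|P-R|_{u,t}^2\bigr)^{1/2},\qquad[P]_\zeta:=\cE_\zeta(P,0).
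$$
Iterating (\textbf{N}2), we obtain for every scalar $C^j$-function $\phi$
\begin{equation}\label{eq.module}
[\T^j_{\gamma(u)}(\phi P)]_{u,t}\le C[P]_{u,t}\max_{|\alpha|\le j}t^{|\alpha|}|\partial^\alpha\phi(\gamma(u))|.
\end{equation}

Below, \textit{smooth} means of class $C^r$, with $r$ so large in terms of $m,n,D$ that all the differential operators which occur can be composed and applied to $L_1^{loc}$-functions. On an open set where $\gamma$ is smooth we define, for a function $\rho(u,y)$ with $y=(v,w)$,
$$
\cD\rho(u):=\bigl(\partial_u^\nu\partial_w^\beta\rho(u,y)|_{y=\gamma(u)}\bigr)_{\nu\ne0,\ |\nu|+|\beta|\le j}.
$$
A map $u\mapsto P(u)\in\cP_j$ is regarded as the function $P(u)(y)$. We call it \textit{holonomic} if it is locally integrable and $\cD P=0$ in the sense of distributions.

\begin{Lm}\label{Lm.holonomic}
\begin{itemize}
\item[(1)] If $\rho$ is smooth and $P(u)=\T^j_{\gamma(u)}\rho(u,\cdot)$, then $\cD P=\cD\rho$. For $F\in W^m_p$ the map $u\mapsto\J_{\gamma(u)}F$ is holonomic.
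\item[(2)] If $P$ is smooth and holonomic, then so is $u\mapsto\T^j_{\gamma(u)}(XP(u))$ for each affine $X$. Moreover, $\partial_u^\nu\partial_y^\alpha P(u)(y)=0$ at $y=\gamma(u)$ whenever $\nu\ne0$ and $|\nu|+|\alpha|\le j$.
\end{itemize}
\end{Lm}

\begin{proof}
The $y$-derivatives of $P-\rho$ of order at most $j$ vanish at $y=\gamma(u)$. Differentiating these identities in $u$, we see by induction that all derivatives of total order at most $j$ vanish there. This proves the first claim. The second follows by approximating $F$ with smooth functions.

The first claim in (2) follows from (1) and Leibniz's rule. For the last claim we use induction on the number of $v$-derivatives. If there are none, it is the equality $\cD P=0$. The induction step is obtained by applying the total derivative $\partial_{u_i}+\partial_{v_i}+\partial_i\varphi\cdot\nabla_w$ to an identity that is already known.
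\end{proof}

The next proposition gives definable local solutions that are almost as good as arbitrary ones. It rests on the fact that the module structure \eqref{eq.module} turns the differential equation $\cD P=0$ into an algebraic one. A related reduction, for exact equations and without estimates, is used in \cite{FL1,FL2}.

\begin{Prop}\label{Prop.local}
There are a small set $\Sigma\subset\R^{d+1}$ and a definable map $\Psi(\zeta,\xi)\in\cP_j$, defined for $\zeta\in\Omega:=(U\times(0,\infty))\setminus\Sigma$, which is smooth in $\zeta$, linear in $\xi=(s,R)$, holonomic in $u$, and has the following property.

Let $\eta\in(0,1/16)$ and $\delta/4\le t_0\le2\delta$. Suppose that $Q:=Q((u_0,t_0),\eta\delta)$ satisfies $2Q\subset\Omega$. Let $P$ be holonomic on $Q(u_0,\eta\delta)$ and put
$$
\Theta:=\fint_{Q(u_0,\eta\delta)}\cE_{u,\delta}(P(u),\xi)\,du.
$$
Then at every $\zeta=(u,t)\in Q$ we have $|\partial^\nu\gamma(u)|\le C\delta^{1-|\nu|}$ for $1\le|\nu|\le m$, and
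\begin{equation}\label{eq.local}
N_u(s,\Psi)+\sum_{k=1}^m\delta^kN_u(0,\partial_t^k\Psi)+\sum_{|\kappa|\le m}\delta^{|\kappa|}|\partial_\zeta^\kappa(\Psi-R)|_{u,\delta}\le C\Theta.
\end{equation}
The constant $C$ may depend on $\eta$.
\end{Prop}

\begin{proof}
\textit{Step 1.} Outside a small set, the dimension of $I_u:=\{P:N_u(0,P)<\infty\}$ is locally constant. We treat the finitely many components separately. All objects constructed below are definable, and we discard small sets to make them smooth.

Filter $I_u$ by the order of vanishing at $\gamma(u)$. Choose a $[\cdot]_\zeta$-orthonormal basis $e_1(\zeta),\dots,e_\ell(\zeta)$ of $I_u$ adapted to this filtration, and write $\mathbf ea:=\sum a_le_l$. Let $M_\nu(\zeta)$ be the matrix in this basis of the map
$$
P\mapsto\T^j_{\gamma(u)}\Bigl(\frac{(v-u)^\nu}{\nu!\,t^{|\nu|}}P\Bigr).
$$
By \eqref{eq.module} these matrices are bounded. The matrix $M_0$ is the identity, and the others are strictly triangular. Hence the differential operator
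$$
\cM:=\sum_{|\nu|\le j}t^{|\nu|}M_\nu\partial_u^\nu
$$
has the inverse $\cM^{-1}=\sum_{k<\ell}(\operatorname{Id}-\cM)^k$, which is again a differential operator.

For a smooth $\R^\ell$-valued function $c$, Taylor's formula gives
$$
\mathbf e\cM c=\sum_l\T^j_{\gamma(u)}\bigl(c_l(v)e_l(\zeta)\bigr).
$$
The operator $\cD$ does not differentiate in $v$. So Lemma \ref{Lm.holonomic}(1) yields $\cD(\mathbf e\cM c)=Bc$, where $B(\zeta)$ is the matrix with columns $\cD e_l$. Equivalently,
\begin{equation}\label{eq.algebraic}
\cD(\mathbf ea)=B\cM^{-1}a.
\end{equation}
By approximation, \eqref{eq.algebraic} holds in distributions for all $a\in L_1^{loc}$.

\textit{Step 2.} Let $P_0(\zeta,\xi)$ be the minimizer of $\cE_\zeta(\cdot,\xi)$. It is linear in $\xi$. Let $B^+$ be the Moore--Penrose inverse of $B$, so that $\Pi:=B^+B$ is an orthogonal projection. Define
$$
\Psi:=P_0-\mathbf e\cM B^+\cD P_0.
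$$
Fix $t$. Let $P$ be holonomic, with $\cE_\zeta(P(u),\xi)$ locally integrable in $u$.  Write $P_0-P=\mathbf ea$. By the Pythagorean theorem,
\begin{equation}\label{eq.Pythagoras}
\cE_\zeta(P_0,\xi)^2+|a|^2=\cE_\zeta(P,\xi)^2.
\end{equation}
By \eqref{eq.algebraic} we have $\cD P_0=B\cM^{-1}a$. Consequently $BB^+\cD P_0=\cD P_0$ and
\begin{equation}\label{eq.Psi}
\cD\Psi=0,\qquad\Psi=P_0-\mathbf e\cM\Pi\cM^{-1}a.
\end{equation}
The choice $P(u)=s\J_{\gamma(u)}F_0$ is always available. So $\Psi$ is holonomic for every $\xi$.

\textit{Step 3.} Put
$$
\Lambda_\zeta(P,\xi):=\Bigl(L_u(s,P),\bigl(t^{\theta/p+|\alpha|-m}\partial^\alpha(P-R)(\gamma(u))\bigr)_{|\alpha|\le j}\Bigr).
$$
Then $|\Lambda_\zeta|=\cE_\zeta$ wherever the latter is finite, and $Oa:=\Lambda_\zeta(\mathbf ea,0)$ is a linear isometry. By \eqref{eq.Psi},
$$
Z(\zeta,\xi):=\Lambda_\zeta(\Psi,\xi)=\Lambda_\zeta(P_0,\xi)-O\cM\Pi\cM^{-1}a.
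$$
Let $V$ be spanned by $1$, the components of $\gamma$, the entries of $M_\nu,\Pi,O$, and the components of $Z(\cdot,\xi)$ for all $\xi$. This space is finite-dimensional and does not depend on $P$. Let $\Sigma$ consist of the set given by Lemma \ref{Lm.inverse} and the sets discarded earlier.

By \eqref{eq.inverse}, the derivatives of order $k$ of the bounded matrices $M_\nu,\Pi,O$ are $O(\delta^{-k})$ on $Q$. The same inequality for $\gamma-\gamma(u_0)$ gives the bound for $\gamma$. We may assume that $\Theta<\infty$. Let $\phi$ be a test function as in \eqref{eq.inverse}. For each $t$, integrate by parts in $u$ to move $O\cM\Pi\cM^{-1}$ onto $\phi$. Since $t\approx\delta$, the resulting function is bounded. Together with \eqref{eq.Pythagoras}, this gives $|\fint_QZ\phi|\le C\Theta$.

Applying \eqref{eq.inverse} once more, we get $|\partial^\kappa Z|\le C\delta^{-|\kappa|}\Theta$ on $Q$. Since $N_u$ and $L_u$ do not depend on $t$, the first block of $Z$ controls the first two terms in \eqref{eq.local}. The second block $(Z_\alpha)$ controls the third term, because
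$$
(\Psi-R)(y)=\sum_{|\alpha|\le j}t^{m-\theta/p-|\alpha|}Z_\alpha\frac{(y-\gamma(u))^\alpha}{\alpha!}.
$$
The proposition follows.
\end{proof}

We can now remove the graphs one by one.

\begin{Th}\label{Th.main}
Every problem that has a solution has a definable solution with compact support.
\end{Th}

\begin{proof}
Let $F_0$ be a solution. Adding up the constraints on coinciding graphs, we may assume that the graphs are distinct. We use induction on their largest dimension $d$ and, for fixed $d$, on the number of graphs of dimension $d$.

If all graphs are points $z$, we take a compactly supported semialgebraic $C^m$-function with the Taylor polynomials $\J_zF_0$. So let $d\ge1$. Fix a graph $\Gamma$ of dimension $d$, with codimension $\theta$, order $j$ and constraint $N$. If $j<0$, the condition on $\Gamma$ does not involve $F$, and we delete it. Otherwise we use the notation introduced above.

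\textit{Step 1. The scale function.} Take $\Sigma$ from Proposition \ref{Prop.local} and $\eta,Y$ from Lemma \ref{Lm.scale}. Add $\partial U$ to $Y$. We form a new family of graphs $\Gamma_i$, with codimensions $\theta_i$, orders $j_i$ and projections $\pi_i$. It consists of the old graphs other than $\Gamma$, and of finitely many graphs of dimension less than $d$ that cover $\gamma(Y)$. If $d\ge2$, we also add a line through each graph of the family that is a point. Then $\theta_i\ge\max\{\theta,1\}$ and $j_i\le j$. Put $E:=\bigcup\Gamma_i$.

Define $\delta(u):=c_0\dist(\gamma(u),E)$ on $U$ and $\delta:=0$ outside $U$. Put $U':=\{\delta>0\}$. For a sufficiently small $c_0\in(0,1/2)$, the function $\delta$ is $1$-Lipschitz and $Q(u,4\delta(u))\cap Y=\emptyset$ for $u\in U'$. Consider the tube
$$
\cT:=\{y=(u,w):u\in U',\ |w-\varphi(u)|<\delta(u)\}.
$$
For $y\in\cT$, the letter $u$ always denotes the first component of $y$, and $\delta$ stands for $\delta(u)$.

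Split $U'$ into definable sets $U_i$ on which $\Gamma_i$ is a nearest graph to $\gamma(u)$. If $d\ge2$, the added lines allow us to take $U_i=\emptyset$ for all critical $\Gamma_i$. Let $\cT_i$ be the part of $\cT$ over $U_i$. Then
\begin{equation}\label{eq.tube}
|y-\pi_i(y)|\approx\dist(y,E)\approx\delta\quad\text{on }\cT_i,\qquad\int_{\cT}\delta^{-\theta}dy=C|U'|<\infty.
\end{equation}

By Lemma \ref{Lm.scale}, there is a definable $\tau(u)\in[\delta/2,\delta]$ with $Q((u,\tau(u)),4\eta\delta)\cap\Sigma=\emptyset$. Put
$$
K_u(\xi):=\sup_{v\in Q(u,\eta\delta)}\cE_{v,\delta}\bigl(\Psi(v,\tau(u),\xi),\xi\bigr),\quad u\in U'.
$$
This is a definable family of finite seminorms. Proposition \ref{Prop.local} gives
\begin{equation}\label{eq.K1}
K_u(\xi)\le C\fint_{Q(u,\eta\delta)}\cE_{v,\delta}(P(v),\xi)\,dv\quad\text{for every holonomic }P.
\end{equation}
Taking $P=0$, we get
\begin{equation}\label{eq.K0}
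K_u(0,R)\le C|R|_{u,\delta}.
\end{equation}
If $|u'-u|\le\eta\delta/4$, then $Q((u,\tau(u')),2\eta\delta)\subset Q((u',\tau(u')),4\eta\delta(u'))$. So Proposition \ref{Prop.local}, applied with $P=\Psi(\cdot,\tau(u),\xi)$, shows that
\begin{equation}\label{eq.K2}
\text{\eqref{eq.local} holds at }\zeta=(u,\tau(u'))\text{ with }\Theta=K_u(\xi)\quad\text{if }|u'-u|\le\eta\delta/4.
\end{equation}

\textit{Step 2. The gluing constraints.} For $x\in\Gamma_i$ and $\xi\in\R\times\cP_{j_i}$ define
\begin{equation}\label{eq.gluing}
\mathcal{GL}^i_x(\xi):=\Bigl(\cI\bigl[\mathbf 1_{\cT_i}(y)\,\delta^{-\theta}K_u(\xi)^p\bigr]\Bigr)^{1/p}.
\end{equation}
Here $\cI$ acts in the variable $y\in\pi_i^{-1}(x)$, on a sufficiently large cube. By \eqref{eq.tube} and Lemma \ref{Lm.integral}, the points $x$ for which $\mathbf 1_{\cT_i}\delta^{-\theta}$ is not integrable over $\pi_i^{-1}(x)$ form a definable null subset of $\Gamma_i$. At these points we put $\mathcal{GL}^i_x:=0$.

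In the \textit{reduced problem}, the constraint on $\Gamma_i$ is the sum of the old constraint, if there was one, and $\mathcal{GL}^i$. If $\dim\Gamma_i=d$, we also add $N_x$ at the points $x\in\Gamma\cap\Gamma_i$.

\textit{Step 3. Each $\mathcal{GL}^i$ is a constraint.} Condition (\textbf{N}1) follows from Lemma \ref{Lm.integral}(1). To check (\textbf{N}2), we may assume that $\Gamma_i$ is not a point and $j_i\ge0$. Let $x,X,P,T$ be as in (\textbf{N}2), put $R:=\T^{j_i}_x(XP)$, and let $y\in\cT_i\cap\pi_i^{-1}(x)$. We claim that
\begin{equation}\label{eq.convexity}
K_u(0,R)\le CT\bigl(K_u(0,P)+\delta^{\theta/p}\omega(y)\|P\|_{x,T}\bigr),
\end{equation}
where
$$
\omega(y):=\begin{cases}(T/\delta)^{m-j_i}&\text{if }T\le\delta,\\ (T/\delta)^{\theta/p}+(T/\delta)^{m-j_i-1}&\text{if }T>\delta.\end{cases}
$$
For $T\le\delta$ this follows from \eqref{eq.K0}, \eqref{eq.monotone} and the inequality $\|R\|_{x,T}\le CT\|P\|_{x,T}$.

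Let $T>\delta$. For $v\in Q(u,\eta\delta)$ put $\Psi_v:=\Psi(v,\tau(u),(0,P))$ and $S_v:=\T^j_{\gamma(v)}(X\Psi_v)$. The map $v\mapsto S_v$ is holonomic by Lemma \ref{Lm.holonomic}. We have $|x-\gamma(v)|\le C\delta$, and $|\cdot|_{v,t}$ decreases in $t$ by \eqref{eq.monotone}. Hence \eqref{eq.module} at scale $T$ gives
$$
N_v(0,S_v)\le CT[\Psi_v]_{v,T}\le CT\bigl(K_u(0,P)+T^{\theta/p}\|P\|_{x,T}\bigr).
$$
Next,
$$
S_v-R=\T^j_{\gamma(v)}\bigl(X(\Psi_v-P)\bigr)+\T^j_{\gamma(v)}(XP-R).
$$
The polynomial $XP-R$ is homogeneous of degree $j_i+1$ about $x$, and its coefficients are at most $CT^{m-j_i}\|P\|_{x,T}$. Therefore
$$
|S_v-R|_{v,\delta}\le C\delta K_u(0,P)+CT\delta^{\theta/p}(T/\delta)^{m-j_i-1}\|P\|_{x,T}.
$$
Now \eqref{eq.K1} yields \eqref{eq.convexity}.

It remains to show that $\cI[\mathbf 1_{\cT_i}\omega^p]\le CT^{\theta_i}$. The fiber $\pi_i^{-1}(x)$ has dimension $\theta_i$, and $\delta\approx|y-x|$ on its intersection with $\cT_i$. By \eqref{eq.order}, the terms of $\omega$ with exponents $m-j_i$ and $m-j_i-1$ contribute at most $CT^{\theta_i}$ even to the ordinary integral. The same is true for the term $(T/\delta)^{\theta/p}$ if $\theta<\theta_i$. If $\theta=\theta_i$, we apply Lemma \ref{Lm.integral}(2) to this term.

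\textit{Step 4. The function $F_0$ solves the reduced problem.} Traces on two graphs of the same dimension agree a.e. on their intersection, by smooth approximation. So only the gluing constraints need to be checked.

For $y\in\cT_i$ with $\Gamma_i$ noncritical, let $P_y$ be the trace $\J_{\pi_i(y)}F_0$ on $\Gamma_i$. If $\Gamma_i=\{z\}$ is critical and $U_i\neq\emptyset$, then $d=1$, and we let $P_y$ be the polynomial $P_{t(u)}$ of Proposition \ref{Prop.critical}. Here $t(u):=|u-u_0|$ if $z=\gamma(u_0)$, and $t(u):=1$ if $z\notin\Gamma$. In both cases $t(u)\approx\delta$ on $U_i$.

There is $g\in L_p$ for which \eqref{eq.pointwise} and \eqref{eq.Hardy} hold for $F_0$ and $\Gamma$, and $\|\T_yF_0-P_y\|_{y,\delta}\le g(y)$ on $\cT$. For a.e. $y'=(v,w')$ with $v\in Q(u,\eta\delta)$ and $|w'-\varphi(v)|<\delta$, we then have
$$
\|\J_{\gamma(v)}F_0-P_y\|_{y,\delta}\le C(g(y)+g(y')).
$$
We average in $y'$ and apply \eqref{eq.K1} to the trace of $F_0$. With $b(v):=N_v(1,\J_{\gamma(v)}F_0)\in L_p(\R^d)$, this gives
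$$
K_u(1,P_y)\le C\bigl(b^*(u)+\delta^{\theta/p}g^*(y)\bigr).
$$
By the maximal theorem, $\int_{\cT}\delta^{-\theta}K_u(1,P_y)^p\,dy<\infty$. For noncritical $\Gamma_i$, Lemma \ref{Lm.integral}(1) now shows that $F_0$ satisfies the gluing constraint.

For a critical graph $\{z\}$ we have obtained $\int_{U_i}K_u(1,P_{t(u)})^pdu<\infty$, and we must replace $P_{t(u)}$ by $\J_zF_0$. The set $U_i$ is a finite union of points and intervals. Where $t(u)$ is bounded below, \eqref{eq.K0} justifies the replacement. On an interval with endpoint $u_0$, we apply Proposition \ref{Prop.critical}(2) to the seminorms $t^{1/p}K_{u_0\pm t}$. Its hypothesis holds by \eqref{eq.K0}, since $\theta=n-1$.

\textit{Step 5. Reference polynomials.} By the induction hypothesis, the reduced problem has a definable solution $F_1$ with compact support. By Lemma \ref{Lm.integral}, $F_1\in W^m_q$ for all $q>p$ close to $p$.

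From now on, for $y\in\cT_i$ we let $P_y$ be the trace $\J_{\pi_i(y)}F_1$ on $\Gamma_i$. It is a definable function of $y$ outside a null set. So \eqref{eq.gluing} and Lemma \ref{Lm.integral}(3) give
\begin{equation}\label{eq.finite}
\int_{\cT}\delta^{-\theta}K_u(1,P_y)^p\,dy<\infty.
\end{equation}
There is $g\in L_p$ for which \eqref{eq.pointwise} holds for $F_1$ and
\begin{equation}\label{eq.F1}
|\nabla^mF_1(y)|+\|\T_yF_1-P_y\|_{y,\delta}\le g(y)\quad\text{a.e. on }\cT.
\end{equation}
For critical graphs we use here Proposition \ref{Prop.critical}(3), and Proposition \ref{Prop.trace} with $q$ in place of $p$.

For $u\in U'$ and $R\in\cP_j$ put
$$
\Phi(u,R):=\cI\bigl[\|R-\T_{\gamma(u)+\delta z}F_1\|_{\gamma(u),\delta}\bigr],
$$
where $\cI$ acts in $z\in(0,1)^n$. Choose a definable $R(u)\in\cP_j$ with $\Phi(u,R(u))\le1+\inf_R\Phi(u,R)$. By Lemma \ref{Lm.integral}(1), for every $R\in\cP_j$,
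$$
\|R(u)-R\|_{\gamma(u),\delta}\le C\bigl(\Phi(u,R(u))+\Phi(u,R)\bigr)\le C(1+\Phi(u,R)).
$$
We use this at a nearby point $u'$, with $R=P_y$, and bound $\Phi$ by the ordinary integral. By \eqref{eq.pointwise} and \eqref{eq.F1}, for a.e. $y\in\cT$,
\begin{equation}\label{eq.reference}
\|R(u')-P_y\|_{y,\delta}\le C(1+g^*(y))\quad\text{for all }u'\in B(u,\eta\delta/4).
\end{equation}

\textit{Step 6. A solution in the tube.} Apply Lemma \ref{Lm.partition} to $\lambda=(\tau,R)$, with $\eta/4$ in place of $\eta$. We get $V_l$, $\psi_l$ and $\lambda_l=(\tau_l,R_l)$. Put $\xi_l:=(1,R_l)$ and
$$
G_l(v,w):=\Psi\bigl(v,\tau_l(v),\xi_l(v)\bigr)(v,w),\qquad G(v,w):=\sum_l\psi_l(v)G_l(v,w).
$$
The function $G$ is definable and of class $C^m$ on $\cT$. Put
$$
\Theta(y):=K_u(1,P_y)+\delta^{\theta/p}(1+g^*(y)).
$$
By \eqref{eq.finite}, $\delta^{-\theta/p}\Theta\in L_p(\cT)$.

Fix $y=(u,w)\in\cT$ outside a null set. Write $P:=P_y$, $\Theta:=\Theta(y)$ and $x:=\gamma(u)$, and let $u\in V_l$. By Lemma \ref{Lm.partition} and \eqref{eq.reference}, for $1\le|\nu|\le m$,
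$$
|\partial^\nu\tau_l(u)|\le C\delta^{1-|\nu|},\qquad|R_l(u)-P|_{u,\delta}+\delta^{|\nu|}|\partial^\nu R_l(u)|_{u,\delta}\le C\Theta.
$$
Hence \eqref{eq.K0} gives $K_u(\partial^\nu\xi_l(u))\le C\delta^{-|\nu|}\Theta$ for all $|\nu|\le m$. We can now use \eqref{eq.K2} for each of the vectors $\partial^\nu\xi_l(u)$. By the chain rule and the linearity of $\Psi$ in $\xi$, the derivatives of order $k\le m$ at $u$ of the polynomial-valued map $v\mapsto\Psi(v,\tau_l(v),\xi_l(v))-P$ have $|\cdot|_{u,\delta}$-norms at most $C\delta^{-k}\Theta$. Together with the bounds for $\psi_l$, this yields
\begin{equation}\label{eq.G}
|\partial^\alpha(G-P)(y)|\le C\delta^{m-|\alpha|-\theta/p}\Theta,\quad|\alpha|\le m.
\end{equation}

We turn to the constraint. The identities in Lemma \ref{Lm.holonomic}(2) hold for $\Psi$ for all $t$ and $\xi$, so they can be differentiated in these variables. It follows that $\T^j_xG_l$ does not change if the first argument of $\Psi$ is frozen at $u$. Thus
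$$
\T^j_xG_l=\sum_{k+|\nu|\le j}\frac1{k!\,\nu!}\,\T^j_x\Bigl((\tau_l(v)-\tau_l(u))^k(v-u)^\nu\,\partial_t^k\Psi\bigl(u,\tau_l(u),\partial^\nu\xi_l(u)\bigr)\Bigr).
$$
By \eqref{eq.K2}, the value of $\cE_{u,\delta}(\cdot,(1,P))$ at the term with $k=0$, $\nu=0$ is at most $C\Theta$. By \eqref{eq.K2} and \eqref{eq.module}, all the other terms have $[\cdot]_{u,\delta}$-norms at most $C\Theta$. Consequently $N_u(1,\T^j_xG_l)\le C\Theta$, and $[\T^j_x(G_l-G_{l'})]_{u,\delta}\le C\Theta$ whenever $u\in V_l\cap V_{l'}$.

Near $x$ we have $G=G_{l'}+\sum_l\psi_l(G_l-G_{l'})$. So \eqref{eq.module} gives $N_u(1,\T^j_xG)\le C\Theta$. Averaging the $p$th power in $w$, we conclude that
\begin{equation}\label{eq.constraintG}
\int_{U'}N_u(1,\T^j_{\gamma(u)}G)^p\,du\le C\int_{\cT}\delta^{-\theta}\Theta^p\,dy<\infty.
\end{equation}

\textit{Step 7. Conclusion.} The function $\widetilde\delta:=\sum\psi_l\tau_l$ satisfies $\delta/4\le\widetilde\delta\le2\delta$ and $|\partial^\nu\widetilde\delta|\le C\delta^{1-|\nu|}$ for $|\nu|\le m$. Define
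$$
H(u,w):=\chi\bigl(4|w-\varphi(u)|/\widetilde\delta(u)\bigr)\,(G-F_1)(u,w)\ \text{ on }\cT,\qquad H:=0\ \text{ elsewhere}.
$$
The support of the cutoff in $\R^n\setminus E$ lies in $\cT$. Hence $H$ is locally in $W^m_p$ outside $E$. By \eqref{eq.tube}, \eqref{eq.F1}, \eqref{eq.G} and the bound for $\gamma$ in Proposition \ref{Prop.local},
$$
\dist(\cdot,E)^{|\alpha|-m}|\partial^\alpha H|\in L_p(\R^n\setminus E),\quad|\alpha|\le m.
$$
These functions are definable and have bounded support. By Lemma \ref{Lm.integral} they lie in $L_q$ for $q>p$ close to $p$.

Multiply $H$ by smooth functions that vanish near $E$, equal $1$ outside its $\varepsilon$-neighborhood, and have derivatives of order $k$ bounded by $C\varepsilon^{-k}$. Since $E$ is a null set, the products converge to $H$ in $W^m_q$ as $\varepsilon\to0$. Thus $H\in W^m_q$, and its traces on all the $\Gamma_i$ vanish.

The function $F:=F_1+H$ is definable and has compact support. It has the same traces as $F_1$ on the graphs $\Gamma_i$, including the critical ones. So it satisfies the old constraints on these graphs, and the constraint $N$ on $\Gamma\cap E$. Near $\gamma(U')$ it equals $G$, and \eqref{eq.constraintG} applies. Therefore $F$ solves the original problem.
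\end{proof}

We arrive at \textit{the main result} of this subsection.

\begin{Ca}\label{Ca.positive}
Let $p\in(1,\infty)$ be nonexceptional. Let $S\subset\R^n$ be bounded, and let $S,A,f$ be semialgebraic. Suppose that some $F\in W^m_p(\R^n,\R^D)$ satisfies $AF=f$ q.e. on $S$. Then there is a semialgebraic $F$ with the same properties. It can be chosen with compact support, and then it belongs to $W^m_q$ for some $q>p$.

The same holds for globally subanalytic data and solutions. If $p$ is rational, it holds in every polynomially bounded o-minimal expansion of the real field.
\end{Ca}

\begin{proof}
By cell decomposition and (\textbf{O}1), $S$ is a finite union of pieces on which $A$ and $f$ are continuous. Discard the pieces of codimension at least $mp$, which have zero capacity. For each remaining piece $M\subset\Gamma$ put
$$
N_x(s,P):=\begin{cases}\infty&\text{if }x\in M\text{ and }A(x)P(x)\ne sf(x),\\0&\text{otherwise}.\end{cases}
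$$
This is a constraint, because the left-hand side of (\textbf{N}2) vanishes. By Proposition \ref{Prop.qe}, the solutions of the resulting problem are exactly the solutions of \eqref{eq.system}. If $t^p$ is definable, in particular if $p$ is rational, we conclude by Theorem \ref{Th.main} and Lemma \ref{Lm.integral}.

Let $p$ be irrational, and let the data be semialgebraic or globally subanalytic. We first work in $\R^{\R}_{\rm an}$. This gives a compactly supported solution that lies in $W^m_q$ for all $q>p$ close to $p$. Choose such a $q$ that is rational and nonexceptional, with no integers in $[mp,mq]$. By Proposition \ref{Prop.qe}, our function also solves \eqref{eq.system} in the sense of $W^m_q$. Now apply the rational case in the original structure. The resulting solution has compact support and lies in $W^m_q$. Hence it lies in $W^m_p$ and, again by Proposition \ref{Prop.qe}, it solves the original system.
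\end{proof}

\subsection{Exceptional case}
If $p$ is exceptional, Hardy's inequality fails along a subspace of positive dimension. A derivative can then approach a prescribed value on this subspace at a rate that degenerates from point to point. We show that some semialgebraic data force this behavior.

\begin{Th}\label{Th.negative}
Let $p>1$ and $lp=\theta$, where $l\in\{1,\dots,m\}$ and $\theta\in\{2,\dots,n-1\}$.
\begin{itemize}
\item[(1)] If $l<m$, there is a continuous semialgebraic function on a compact set that has a continuous extension in $W^m_p(\R^n)$, but no definable extension in $W^m_p(\R^n)$.
\item[(2)] If $l=m$, there is a semialgebraic system \eqref{eq.system} on a compact set, with $D=2$, that has a solution in $W^m_p$, but no definable one.
\end{itemize}
Both statements hold for every polynomially bounded o-minimal structure.
\end{Th}

\begin{proof}
\textit{Step 1.} We use coordinates $y=(u,w,z)\in\R\times\R^\theta\times\R^{n-\theta-1}$. Put $\sigma:=m-l$ and fix an even integer $N\ge p/(p-1)$. Let $P(w)$ be a homogeneous polynomial of degree $\sigma$. Let $h(w)$ be positively homogeneous of degree $\sigma$ and infinitely differentiable for $w\neq0$. On the unit ball, for $w\neq0$, define
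$$
F_1:=P(w)\,\frac{1-|w|^{u^N}}{u},\qquad F_2:=u^{N-1}|w|^{u^N}h(w).
$$
These functions are smooth across $u=0$.

Consider a derivative of $F_1$ or $F_2$ of order at most $m$. If it contains at most $m-1$ differentiations in $w$, it is bounded by $C|w|^{1-l}(1+|\log|w||)^{m+1}$. This function lies in $L_p$, because $(l-1)p<\theta$. The $w$-derivatives of order $m$ annihilate $P$, so for $F_1$ and $F_2$ they are bounded by $C|u|^{N-1}|w|^{u^N-l}$. For $0<|u|\le1$,
$$
|u|^{(N-1)p}\int_{|w|<1}|w|^{pu^N-\theta}\,dw=C|u|^{(N-1)p-N}\le C.
$$
The set $\{w=0\}$ has codimension at least $2$, so almost every line parallel to a coordinate axis misses it. Hence $F_1$ and $F_2$ belong to $W^m_p$ on the unit ball. We multiply them by a function in $C_c^\infty(B(0,1))$ that equals $1$ for $|y|\le3/4$.

\textit{Step 2.} Let $l<m$. Define
$$
S:=\{|y|\le1/2:\ w_2=u^N|w_1|,\ w_3=\dots=w_\theta=0\},\qquad f:=u^{N-1}|w_1|w_1^{\sigma-1}.
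$$
Take $P:=w_2w_1^{\sigma-1}$, and choose $h$ equal to $|w_1|w_1^{\sigma-1}$ on the cone $\{|w|\le2|w_1|\}$. Then $F_1+F_2$, extended by zero to $\{w=0\}$, is continuous and equals $f$ on $S$.

Suppose that $F\in W^m_p$ is a definable extension. Since $p$ is rational, Lemma \ref{Lm.integral} shows that $F\in W^m_q(B(0,1))$ for some $q>p$. As $lq>\theta$, the section $F(u,\cdot,z)$ is of class $C^\sigma$ for a.e. small $(u,z)$. Let $\Pi_{u,z}$ be the homogeneous part of degree $\sigma$ of its Taylor polynomial at $0$. By the Sobolev embedding on sections, $|\Pi_{u,z}|$ lies in $L_q(du\,dz)$ near the origin.

The set $S$ has codimension $\theta-1<mp$. So, for a.e. small $(u,z)$, the section agrees with $f$ on the corresponding section of $S$. Comparing the expansions along its two rays, we find that
$$
\Pi_{u,z}(1,u^N,0,\dots,0)=u^{N-1},\qquad\Pi_{u,z}(1,-u^N,0,\dots,0)=-u^{N-1}.
$$
Therefore $|\Pi_{u,z}|\ge c/|u|$, which is a contradiction.

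\textit{Step 3.} Let $l=m$. On $S:=\{|y|\le1/2:w_2=\dots=w_\theta=0\}$ consider the system
$$
F_2=0\quad\text{for }w_1\le0,\qquad u^NF_1+F_2=u^{N-1}\quad\text{for }w_1>0.
$$
Take $P=1$, and let $h$ equal $1$ on the positive $w_1$-axis and $0$ on the negative one. The pair from Step 1 solves the system outside $\{w=0\}$, a set of zero capacity.

A definable solution would lie in $W^m_q(B(0,1))$ for some $q>p$. Almost all of its sections would be continuous, and $F_1(u,0,z)$ would lie in $L_q$ near the origin. But the system forces $F_1(u,0,z)=1/u$. This contradiction completes the proof.
\end{proof}

The example in the Introduction corresponds to $n=3$, $m=p=\theta=N=2$ and $l=1$. Corollary \ref{Ca.positive} and Theorem \ref{Th.negative} together give \textit{the main result} of the paper.

\begin{Ca}\label{Ca.criterion}
Let $m,n\in\N$ and $p\in(1,\infty)$. The following conditions are equivalent:
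\begin{itemize}
\item[(i)] none of the numbers $p,2p,\dots,mp$ belongs to $\{1,\dots,n-1\}$;
\item[(ii)] for every $D$, every semialgebraic system \eqref{eq.system} on a compact set that has a solution in $W^m_p(\R^n,\R^D)$ has a semialgebraic solution in this space.
\end{itemize}
They imply the next condition, and they are equivalent to it if $mp>n-1$:
\begin{itemize}
\item[(iii)] every semialgebraic function on a compact set that has an extension in $W^m_p(\R^n)$ has a semialgebraic extension in this space.
\end{itemize}
The same is true with ``globally subanalytic'' in place of ``semialgebraic''.
\end{Ca}

\begin{proof}
Corollary \ref{Ca.positive} shows that (i) implies (ii), and (iii) is a special case of (ii). If (i) fails, then (ii) fails by Theorem \ref{Th.negative}. If in addition $mp>n-1$, then $l<m$ in that theorem, and (iii) fails too.
\end{proof}

\subsection{Concluding remarks}
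If $mp>n$, the continuous representative of a semialgebraic function in $W^m_p$ is semialgebraic. Thus the extension in (iii) is continuous and equals $f$ at every point of $S$.

Corollary \ref{Ca.positive} also contains a self-improvement statement. For nonexceptional $p$, semialgebraic data that admit a solution in $W^m_p$ admit one in $W^m_q$ for some $q>p$. The examples in Theorem \ref{Th.negative} lack precisely this property. At an exceptional $p$, an arbitrarily small loss of integrability restores the positive answer. Indeed, after multiplying a solution by a cutoff, one can apply Corollary \ref{Ca.positive} with any $q<p$ close to $p$.

One case of the scalar problem is not decided here. It occurs when $mp$ is an integer smaller than $n$ and none of $p,\dots,(m-1)p$ is an integer, for example when $m=1$, $p=2$ and $n\ge3$. In this case (ii) fails, but we have neither proved nor disproved (iii). We also make no claim about the norm of the semialgebraic solution, since the constants in our proof depend on the data.

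\end{document}
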